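\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Ctd}{\mathfrak{C}_{\mathrm{td}}}
\newcommand{\Cvcy}{\mathcal{C}\mathrm{vcy}}
\newcommand{\Cop}{\mathcal{C}\mathrm{op}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
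\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[Graphs of totally disconnected groups]{The Farrell-Jones Conjecture for fundamental groups of graphs of totally disconnected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 19D50; Secondary 19D35, 20C08, 20E08, 22D05}
\keywords{Farrell-Jones Conjecture, algebraic K-theory of Hecke algebras, totally disconnected groups, graphs of groups, Nil-groups}

\begin{abstract}
Bartels and L\"uck extended the K-theoretic Farrell-Jones Conjecture to totally disconnected groups. We prove their conjecture for fundamental groups of graphs of abelian, solvable or compact totally disconnected groups. More generally, a version with parameters passes from the vertex groups to the fundamental group whenever the edge groups are of this kind.
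\end{abstract}

\maketitle

\section{Introduction}

A \emph{td-group} is a second countable, locally compact, totally disconnected Hausdorff group. Write $\Ctd$ for the class of td-groups that satisfy the $\Cvcy$-Farrell-Jones Conjecture of Bartels and L\"uck \cite[Conjecture~5.12]{BLa} with parameters. The parameters, defined in Section~\ref{sec:facts}, strengthen the conjecture so that it can be used inductively. A countable discrete group lies in $\Ctd$ if and only if it satisfies the usual K-theoretic Farrell-Jones Conjecture with coefficients in additive categories.

Gandini, Meinert and R\"uping \cite{GMR} proved the Farrell-Jones Conjecture for graphs of discrete abelian groups, using Wegner's theorem on solvable groups \cite{We}. Wu \cite{Wu} treated graphs of virtually cyclic groups and asked about virtually abelian ones, and Knopf \cite{Kn} treated acylindrical splittings. Among non-discrete groups, Bartels and L\"uck proved their conjecture for reductive $p$-adic groups \cite[Theorem~5.15]{BLa}. They expect it to hold for proper smooth cofinite actions on arbitrary buildings \cite[Remark~1.12]{BLa}.

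A td-group is \emph{locally elliptic} if each compact subset lies in a compact subgroup. We call a td-group \emph{almost solvable} if it has a finite series of closed normal subgroups whose factors are abelian or locally elliptic, and \emph{locally almost solvable} if all its compactly generated open subgroups are almost solvable. In a \emph{graph of td-groups} the graph is countable and connected and the edge homomorphisms are open embeddings. Its fundamental group is a td-group in which the vertex groups are open.

We show that the failure of the conjecture for such a fundamental group comes from automorphisms $1-f$, where $f$ is a nilpotent operator along a directed graph. If the stabilizers are compact, we factor $1-f$ over periodic paths and use Willis's tidy subgroups to control each factor along a compact-by-cyclic subgroup, which is in general not open (Proposition~\ref{prop:compact}). A variant of the homomorphism constructed in \cite{GMR} drives an induction that reduces almost solvable stabilizers to compact ones. The outcome is:

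\begin{maintheorem}
Every locally almost solvable td-group lies in $\Ctd$. If $(\Gamma,\mathcal{G})$ is a graph of td-groups whose edge groups are locally almost solvable and whose vertex groups lie in $\Ctd$, then $\pi_1(\Gamma,\mathcal{G})$ lies in $\Ctd$.
\end{maintheorem}

The action on the Bass-Serre tree need not be proper, cocompact or acylindrical, and no regularity is required of the coefficients.

\begin{corollary}\label{cor:main}
Let $G$ be the fundamental group of a graph of locally almost solvable td-groups. Then $G$ satisfies the $\Cvcy$-Farrell-Jones Conjecture. If $R$ is a uniformly regular ring containing $\Q$, such as a field of characteristic zero, then for the Hecke algebra $\mathcal{H}(G;R)$ and the family $\Cop$ of compact open subgroups the assembly map
\[H_n^G(E_{\Cop}(G);\bK_R)\longrightarrow K_n(\mathcal{H}(G;R))\]
is bijective for all $n\in\Z$. In particular, the negative K-groups of $\mathcal{H}(G;R)$ vanish, and $K_0(\mathcal{H}(G;R))$ is generated by classes induced from compact open subgroups.
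\end{corollary}

The assertions on Hecke algebras follow from the first one by the Reduction Theorem of \cite{BLa}; see \cite[Section~1]{BLa}. The corollary covers all graphs of abelian td-groups, all solvable td-groups, and all closed subgroups of the automorphism group of a locally finite tree.

\begin{remark}
For discrete groups, where countability is removed by passing to directed colimits, Corollary~\ref{cor:main} contains the K-theoretic conjecture for the groups of \cite{GMR} and \cite{Wu}, and for all graphs of virtually solvable groups. We do not treat L-theory or finite wreath products. One would like to drop the hypothesis on the edge groups altogether, as is possible in homotopy K-theory of discrete groups \cite{BLh}. That is not proved here.
\end{remark}

\section{Facts about the Farrell-Jones Conjecture}\label{sec:facts}

Throughout, $\bK$ is non-connective K-theory. We freely use additivity, localization, invariance under idempotent completion and compatibility with filtered colimits \cite{Sch,BGT}. An \emph{FJ-group} is a discrete group satisfying the K-theoretic conjecture with coefficients in additive categories \cite{BR}.

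\begin{theorem}[\cite{We}, \cite{BLR}, \cite{BR}, {\cite[Remark~1.6]{DQR}}]\label{thm:discrete}\
\begin{enumerate}
\item Virtually solvable groups and hyperbolic groups are FJ-groups.
\item If a group maps to an FJ-group, and the preimages of all virtually cyclic subgroups are FJ-groups, then it is an FJ-group.
\item For an FJ-group, the assembly map for the family of finite-by-cyclic subgroups is an equivalence for all coefficients.
\end{enumerate}
\end{theorem}

Fix a td-group $G$ and a Hecke category with $G$-support $\cB$ in the sense of \cite{BLa,BLb}. This is a $\Z$-linear category whose morphisms have compact supports in $G$. We use the following of its properties.
\begin{itemize}
\item[(H1)] Only zero morphisms have empty support. Moreover, $\supp(\varphi\pm\psi)\subseteq\supp\varphi\cup\supp\psi$ and $\supp(\psi\varphi)\subseteq\supp\psi\cdot\supp\varphi$, and $\supp B:=\supp\id_B$ is a subgroup.
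\item[(H2)] Suppose the support of $\varphi\colon B\to B'$ is the disjoint union of two compact sets, each invariant under $\supp B'$ on the left and $\supp B$ on the right. Then $\varphi$ is a sum of morphisms with these supports.
\item[(H3)] For $g\in G$ and an object $B$ there is an isomorphism $\varphi$ with source $B$ such that $\supp\varphi=g\supp B$ and $\supp\varphi^{-1}=(\supp B)g^{-1}$.
\item[(H4)] If $L$ is an open subgroup of $\supp B$, then $B$ is a retract of an object with support $L$, by morphisms supported in $\supp B$.
\end{itemize}

A \emph{control space} is a $G$-set $Z$ with a collection of $G$-invariant relations on $Z\times\N$, each of bounded width in the $\N$-direction. The collection must contain the diagonal and be closed under finite unions, composition and inversion. Consider families $A=(B_s,z_s,t_s)_{s\in S}$ with $B_s\in\cB$, $z_s\in Z$ and $t_s\in\N$, where $s\mapsto t_s$ is finite-to-one. A matrix $(\varphi_{s's}\colon B_s\to B_{s'})$ between two families is \emph{controlled} if the supports of all its entries lie in one compact set, and the pairs
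\[\big((z_{s'},t_{s'}),(hz_s,t_s)\big),\qquad h\in\supp\varphi_{s's},\]
all lie in one of the given relations. The additive category $\mathsf{C}_G(Z)$ has as objects the families whose identity matrix is controlled. Its morphisms are the controlled matrices modulo those with finitely many non-zero entries. In a product of control spaces, control is imposed in each factor.

A closed subgroup $V\leq G$ defines a control space $(V)$ with underlying $G$-set $G$. An invariant relation of bounded width belongs to it if there is a compact set $K\subseteq V$ such that, for its pairs $((z',t'),(z,t))$, the elements $z'^{-1}z$ approach $K$ uniformly as $t\to\infty$. This is the foliated control of \cite{BLa}.

Let $\Cvcy$ consist of the closed subgroups that are compact or a semidirect product of a compact normal subgroup with $\Z$. The category $\cP_+$ has as objects the tuples $P=(V_1,\ldots,V_r)$ with $r\geq0$ and $V_i\in\Cvcy$. We regard $P$ as the control space $(V_1)\times\dots\times(V_r)$. The morphisms $P\to P'$ are the maps $(z_i)_i\mapsto(z_{u(j)}g_j)_j$ given by a map $u$ of index sets and elements $g_j\in G$ with $g_j^{-1}V_{u(j)}g_j\subseteq V'_j$. Concatenation is the product in $\cP_+$, and the empty tuple $*$ is terminal. Let $\cP$ be the full subcategory of non-empty tuples. For a functor $\bE$ from $\cP_+$ to spectra put
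\[\cO(\bE)=\operatorname{cofib}\Big(\hocolim_{P\in\cP}\bE(P)\to\bE(*)\Big),\]
and call $\bE$ \emph{good} if $\cO(\bE)\simeq0$.

The $\Cvcy$-Farrell-Jones Conjecture says that $P\mapsto\bK\mathsf{C}_G(P)$ is good for every $\cB$. We define $\Ctd$ by requiring that $P\mapsto\bK\mathsf{C}_G(Z\times P)$ be good for every $\cB$ and every control space $Z$. Taking $Z$ to be a point recovers the conjecture.

\begin{lemma}\label{lem:good}
Good functors are closed under homotopy colimits and retracts. For every $\bE$ and every $Q\in\cP$ the functor $\bE(-\times Q)$ is good. Hence $\bE$ is good if $\bE(-\times Q)\to\bE$ has a natural section.
\end{lemma}

\begin{proof}
The construction $\cO$ preserves homotopy colimits. The functor $P\mapsto P\times Q$ from $\cP$ to $\cP_{/Q}$ is a right adjoint and therefore cofinal. As $\cP_{/Q}$ has the terminal object $Q$, we get $\hocolim_{\cP}\bE(P\times Q)\simeq\bE(Q)$.
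\end{proof}

For instance, if $G$ itself belongs to $\Cvcy$ then $G\in\Ctd$: take $Q=(G)$ and let the new coordinate always be $1$.

Now fix $Z$ and a decreasing neighborhood basis $(W_t)_{t\in\N}$ of $1\in G$ consisting of compact open subgroups. Let $\cD(P)\subseteq\mathsf{C}_G(Z\times P)$ be the full subcategory of families with $\supp B_s\subseteq W_{t_s}$ for all $s$. By (H4) every object is a retract of one in $\cD(P)$, so the two categories have the same K-theory. We usually omit $P$; all constructions below are natural in it.

The \emph{limit support} of a morphism of $\cD$ is the compact set
\[\Supp\varphi=\bigcap_{t\in\N}\ \overline{\bigcup_{t_s\geq t}\supp\varphi_{s's}}.\]
It obeys the rules for zero, sums and composites in (H1), and $\Supp\id_A\subseteq\{1\}$. A compact open subset of $G$ is invariant under $W_t$ on both sides for large $t$. So by (H2), for each open and closed $L\subseteq G$ there is a decomposition $\varphi=\varphi|_L+\varphi|_{G\smallsetminus L}$ with limit supports in $L$ and $G\smallsetminus L$. It is unique by (H1).

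From now on, all stabilizers of \emph{$G$-categories}, \emph{$G$-graphs} and \emph{$G$-sets} other than control spaces are assumed to be open. We view $G$-sets as discrete $G$-categories. For a $G$-category $\cC$, let $\cD[\cC]$ be the additive category of finite formal sums of pairs $(A,x)$ with $A\in\cD$ and $x\in\cC$, where
\begin{equation}\label{eq:hom}
\Hom\big((A,x),(A',x')\big)=\bigoplus_{y\in Gx}\Z[\cC(y,x')]\otimes\{\varphi\colon A\to A'\mid hx=y\text{ for all }h\in\Supp\varphi\}.
\end{equation}
We write $\alpha\varphi$ for $\alpha\otimes\varphi$ and call $\alpha$ its \emph{label}. Composition is given by the finite sum
\[(\beta\psi)\circ(\alpha\varphi)=\sum_{\alpha'\in G\alpha}(\beta\circ\alpha')\,\big(\psi|_{\{h\,:\,h\alpha=\alpha'\}}\circ\varphi\big).\]
Only those $\alpha'$ that can be composed with $\beta$ contribute.

\begin{lemma}\label{lem:formal}\
\begin{enumerate}
\item A $G$-functor $\cC\to\cC'$ that is an equivalence of the underlying categories induces an equivalence $\cD[\cC]\to\cD[\cC']$.
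\item The construction $\cD[-]$ preserves filtered colimits and takes disjoint unions to direct sums.
\item Suppose a $G$-invariant function from the objects of $\cC$ to $\Z$ never decreases along morphisms. Then $\bK\cD[\cC]\simeq\bigoplus_i\bK\cD[\cC_i]$, where $\cC_i$ is the full subcategory on the $i$-th level.
\item If an open subgroup $H\leq G$ lies in $\Ctd$, then $\bK\cD[G/H]$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from \eqref{eq:hom} by splitting morphisms along the cosets of $G_x$. So does (2): in a filtered colimit, $G_x$ is the directed union of the open stabilizers of the representatives of $x$, and each compact subset of $G_x$ lies in one of these. In (3) the morphisms are triangular matrices, and additivity applies.

For (4), let $\cD_H$ be the analog of $\cD$ for $H$, formed with the objects and morphisms of $\cB$ supported in $H$ and the restricted control space $Z\times P$. The functor $\cD_H\to\cD[G/H]$, $A\mapsto(A,H)$, is fully faithful because $H$ is open and closed. Every $(A,gH)$ is a retract of an object in its image: translate all $B_s$ and $z_s$ by $g^{-1}$ using (H3), and shrink the supports using (H4). Since $H\in\Ctd$, we obtain
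\[\bK\cD(P)[G/H]\simeq\bK\mathsf{C}_H(Z\times P)\simeq\hocolim_Q\bK\mathsf{C}_H(Z\times P\times Q),\]
where $Q$ runs through the non-empty tuples for $H$. Fix $Q$ and let $V$ be its first entry. Copying the first coordinate of $Q$ along $H\subseteq G$ defines a section from $P$ to $P\times(V)$. By Lemma~\ref{lem:good}, each term of the homotopy colimit is good as a functor of $P$.
\end{proof}

Let $G\ltimes\cC$ be the category with the objects of $\cC$ whose morphisms $x\to x'$ are the pairs $(\alpha,h)$ with $h\in G$ and $\alpha\colon hx\to x'$. A \emph{cocycle} on $\cC$ is a functor $\omega$ from $G\ltimes\cC$ to a discrete group $\Lambda$ whose restrictions $G_x\to\Lambda$ have open kernel. For a $\Lambda$-set $Y$ it defines a covering $\cC_Y\to\cC$ of $G$-categories. The objects of $\cC_Y$ are the pairs $(x,y)$, a morphism $\alpha\colon x\to x'$ lifts to $(x,y)\to(x',\omega(\alpha,1)y)$, and $h(x,y)=(hx,\omega(\id_{hx},h)y)$.

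\begin{lemma}\label{lem:cover}
If $\Lambda$ is an FJ-group, then $\hocolim_Y\bK\cD[\cC_Y]\to\bK\cD[\cC]$ is an equivalence, where $Y$ runs through the orbits $\Lambda/C$ with $C$ finite-by-cyclic.
\end{lemma}

\begin{proof}
Say that $\alpha\varphi$ has degree $\mu\in\Lambda$ if $\omega(\alpha,h)=\mu$ for all $h\in\Supp\varphi$. As $\omega(\alpha,-)$ is locally constant, this grades the groups \eqref{eq:hom}. The morphisms $(A,(x,y))\to(A',(x',y'))$ of $\cD[\cC_Y]$ are the sums of morphisms whose degrees carry $y$ to $y'$. So $Y\mapsto\cD[\cC_Y]$ is naturally equivalent to the functor $Y\mapsto\mathcal{A}*_\Lambda Y$ of \cite{BR}, where $\mathcal{A}=\cD[\cC_\Lambda]$ carries the deck transformation action. Now apply Theorem~\ref{thm:discrete}(3).
\end{proof}

Taking $G=\Lambda$ and $\cC$ a point, we see that countable FJ-groups lie in $\Ctd$. The converse is observed in \cite{BLa} after Conjecture~5.12.

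\section{Graphs of groups}

Our graphs are directed, may have loops and multiple edges, and need not be connected. For a $G$-graph $\Gamma$, let $\Gamma^*$ be the category of directed paths and $\Pi\Gamma$ the fundamental groupoid on the vertices. Call $\Gamma$ \emph{good} if $\bK\cD[\Pi\Gamma]$ is good. This applies in particular to $G$-sets, which are the $G$-graphs without edges. We say that $\Gamma$ has \emph{finite type} if it has finitely many orbits of vertices and edges and all stabilizers are compactly generated.

\begin{lemma}\label{lem:colimit}
Every $G$-graph $\Gamma$ is a filtered colimit of $G$-graphs of finite type. Hence $\Gamma$ is good if all $G$-graphs of finite type that map to it are good.
\end{lemma}

\begin{proof}
Choose orbit representatives. A representative edge $e$ has endpoints $g_ev$ and $g'_ev'$, with representative vertices $v$ and $v'$. Take a finite set of representatives that contains $v$ and $v'$ whenever it contains $e$. For its members, take compactly generated open subgroups $H_e\leq G_e$ and $H_v\leq G_v$ with $g_e^{-1}H_eg_e\leq H_v$ and $g_e'^{-1}H_eg'_e\leq H_{v'}$. The orbits $G/H_e$ and $G/H_v$ form a $G$-graph of finite type. These choices are directed by inclusion, with colimit $\Gamma$. The last claim follows from Lemma~\ref{lem:formal}(2).
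\end{proof}

Morphisms of $\cD[\Delta^*]$, for a $G$-graph $\Delta$, are graded by the length of their labels. Let $\Hom_i$ denote the part of length $i$. Define $\cN(\Delta)$ to be the exact category of pairs $(X,f)$ with $X\in\cD[\Delta^*]$ and $f\in\Hom_1(X,X)$ nilpotent. Its morphisms have length zero and commute with $f$. A sequence is exact if it is split exact after forgetting $f$.

For functors $\cN$ and $\mathcal{A}$ from $\cP_+$ to exact and additive categories respectively, let $\Fun(\cN,\mathcal{A})$ be the additive category of exact functors that are natural in $P$. Evaluation is biexact and so induces a homomorphism
\begin{equation}\label{eq:pairing}
K_1(\Fun(\cN,\mathcal{A}))\longrightarrow[\Sigma\bK\cN,\bK\mathcal{A}]
\end{equation}
to the group of homotopy classes of natural maps. In particular, the automorphism $1-f$ of the functor $(X,f)\mapsto X$ defines
\[\theta\colon\Sigma\bK\cN(\Delta)\longrightarrow\bK\cD[\Delta^*].\]

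Let $\Gamma_0\subseteq\Gamma$ be a $G$-subgraph containing all vertices, and let $E$ be the set of edges outside $\Gamma_0$. Cut each edge of $E$ into two \emph{half-edges} $\eps$ and $\overline\eps$. We regard $\eps$ as a path from the midpoint $m(\eps)$ to a vertex $v(\eps)$. The \emph{turn graph} $\Delta$ of $(\Gamma,\Gamma_0)$ has the half-edges as vertices. Its edges from $\eps$ to $\eps'$, called \emph{turns}, are the morphisms $\gamma\colon v(\overline\eps)\to v(\eps')$ of $\Pi\Gamma_0$, except that the identity is excluded when $\eps'=\overline\eps$. Sending $\eps$ to $v(\eps)$ and the turn $\gamma$ to $\gamma\circ\overline\eps\circ\eps^{-1}$ defines a $G$-functor
\[\pi\colon\Delta^*\longrightarrow\Pi\Delta\longrightarrow\Pi\Gamma.\]
The next proposition adapts Waldhausen's theorem on generalized free products \cite{Wa}.

\begin{proposition}\label{prop:nil}
If $\Gamma_0$ and the $G$-set $E$ are good, then
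\[\cO(\pi\theta)\colon\cO(\Sigma\bK\cN(\Delta))\longrightarrow\cO(\bK\cD[\Pi\Gamma])\]
is surjective on homotopy groups. In particular, if $\Delta$ is also good, then so is $\Gamma$. The same holds with $\cD$ replaced throughout by full additive subcategories that are natural in $P$.
\end{proposition}

\begin{proof}
Add the midpoints of $E$ to $\Pi\Gamma$ as objects, which is harmless by Lemma~\ref{lem:formal}(1). Let $\cM\subseteq\Pi\Gamma$ be the subcategory generated by $\Pi\Gamma_0$ and the half-edges. By Lemma~\ref{lem:formal}(3), $\bK\cD[\cM]\simeq\bK\cD[E]\oplus\bK\cD[\Pi\Gamma_0]$ is good. Let $\cK\subseteq\Perf\cD[\cM]$ be the thick subcategory generated by the cones of the maps $\eps\id_A\colon(A,m(\eps))\to(A,v(\eps))$.

We first show that there is a cofiber sequence
\begin{equation}\label{eq:loc}
\bK\cK\longrightarrow\bK\cD[\cM]\longrightarrow\bK\cD[\Pi\Gamma]\stackrel{\partial}{\longrightarrow}\Sigma\bK\cK.
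\end{equation}
Fix $A\in\cD$ and a vertex $x$. Let $R_x$ be the restriction to $\cD[\cM]$ of the $\cD[\Pi\Gamma]$-module represented by $(A,x)$. Let $T$ be the tree obtained from the universal cover of $\Gamma$ at $x$ by collapsing the components over $\Gamma_0$. Its edges are the morphisms $m\to x$ of $\Pi\Gamma$ that start at a midpoint. Its vertices are the classes, modulo $\Pi\Gamma_0$, of morphisms $v\to x$ that start at a vertex. Choose a representative of each class, with $\id_x$ for the root. The incidence maps of $T$ give a sequence of $\cD[\cM]$-modules
\[0\to\bigoplus_{\text{edges of }T}(A,m)\to\bigoplus_{\text{vertices of }T}(A,v)\to R_x\to0.\]
By \eqref{eq:hom}, it is exact if for each object $y$ of $\cM$ the sequence of free abelian groups
\[0\to\bigoplus\Z[\cM(y,m)]\to\bigoplus\Z[\cM(y,v)]\to\Z[\Pi\Gamma(y,x)]\to0\]
is exact. If $y$ is a vertex, the first term vanishes and the second map is a bijection of bases. If $y$ is a midpoint, each path $y\to x$ contributes one exact sequence $0\to\Z\to\Z^2\to\Z\to0$.

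Pair each edge of $T$ with its endpoint farther from the root. This filters the cofiber of $(A,x)\to R_x$ by sums of generators of $\cK$. Moreover, $R_x$ is right orthogonal to $\cK$, because half-edges are invertible in $\Pi\Gamma$. So $(A,x)\to R_x$ is the localization map away from $\cK$. By the localization theorem for compact objects \cite{Ne}, the functor $\Perf\cD[\cM]/\cK\to\Perf\cD[\Pi\Gamma]$ is fully faithful on the objects $(A,x)$, and these generate both sides. This proves \eqref{eq:loc} and shows that $\cK$ is the kernel of $\Perf\cD[\cM]\to\Perf\cD[\Pi\Gamma]$. In particular, $\cO(\partial)$ is an equivalence.

Next we compare $\cK$ with $\cN(\Delta)$. For $X\in\cD[\Delta^*]$, define $X^m,X^v\in\cD[\cM]$ by replacing each $(A,\eps)$ with $(A,m(\eps))$ and $(A,v(\eps))$ respectively. The half-edges give a map $\iota\colon X^m\to X^v$. For $f\in\Hom_1(X,Y)$, the morphism $\tilde f=\pi(f)\iota$ lies in $\cD[\cM]$. If $(X,f)\in\cN(\Delta)$, then $\iota-\tilde f=(1-\pi(f))\iota$ is invertible in $\cD[\Pi\Gamma]$. We therefore have an exact functor
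\[\kappa\colon\cN(\Delta)\to\cK,\qquad\kappa(X,f)=\operatorname{cone}(\iota-\tilde f\colon X^m\to X^v).\]
For objects $(X,f)$ and $(Y,f')$, consider the two-term complex
\begin{equation}\label{eq:two}
\Hom_0(X,Y)\to\Hom_1(X,Y),\qquad u\mapsto uf-f'u.
\end{equation}
The assignments $u\mapsto(u^m,u^v)$ and $w\mapsto\tilde w$ map it to the complex
\[\Hom(X^m,Y^m)\oplus\Hom(X^v,Y^v)\to\Hom(X^m,Y^v)\]
of morphisms from $\kappa(X,f)$ to $\kappa(Y,f')$.

We claim that this is a quasi-isomorphism if $f=f'=0$. Let $X=(A,\eps)$ and $Y=(A',\eps')$, and split all morphisms so that $h\eps=\eps''$ is constant on the limit support. A morphism $X^m\to Y^m$ has either $\eps''=\eps'$, which gives the image of $\Hom_0(X,Y)$, or $\overline{\eps''}=\eps'$. A morphism $X^m\to Y^v$ has a label of one of three kinds. The labels $\gamma\circ\eps''$ give the isomorphic image of $\Hom(X^v,Y^v)$. The label $\overline{\eps''}$ with $\overline{\eps''}=\eps'$ gives the isomorphic image of the second part of $\Hom(X^m,Y^m)$. The labels $\gamma\circ\overline{\eps''}$ with $\gamma$ a turn from $\eps''$ to $\eps'$ give the isomorphic image of $\Hom_1(X,Y)$. This proves the claim.

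Both complexes are exact in each variable. So the claim extends to the subcategory $\cN_0\subseteq\cN(\Delta)$ of iterated extensions of objects $(X,0)$. The kernel and cokernel of \eqref{eq:two} are $\Hom$ and $\Ext^1$ in $\cN_0$. In particular $\Ext^1$ is right exact, so the higher $\Ext$-groups of $\cN_0$ vanish. Thus $D^b(\cN_0)\to\cK$ is fully faithful, and its image contains the generators. Hence $\bK\cN_0\simeq\bK\cK$, and $\kappa\colon\bK\cN(\Delta)\to\bK\cK$ has a natural section.

Finally, $1-\pi(f)=(\iota-\tilde f)\iota^{-1}$ is already an automorphism in the Verdier quotient of the category of natural exact functors $\cN(\Delta)\to\Perf\cD[\cM]$ by those with values in $\cK$. The boundary of its $K_1$-class is the difference of the two cones. Evaluation maps the localization sequence of this quotient to \eqref{eq:loc}, so
\[\partial\circ\pi\theta=\pm(\Sigma\kappa-\Sigma\kappa_0),\qquad\text{where }\kappa_0(X,f)=\kappa(X,0).\]
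The map $\kappa_0$ factors through the good functor $\bK\cD[E\sqcup E]$. Hence $\cO(\partial)\cO(\pi\theta)=\pm\cO(\Sigma\kappa)$, which is surjective on homotopy groups.
\end{proof}

\section{Graphs of compact groups}

For a compact open subgroup $U\leq G$ and $g\in G$, let $\Omega(U,g)$ be the locally finite $G$-graph with vertex set $G/U$ whose edges are the pairs $(hU,hgU)$. We call it \emph{tidy} if $G$ acts transitively on its directed paths of each length. The following lemma is the first step of Willis's tidying procedure \cite{Wi}, in M\"oller's interpretation \cite{Mo}.

\begin{lemma}\label{lem:tidy}
If $g$ normalizes a compact subgroup $K$, then $\Omega(U,g)$ is tidy for some compact open subgroup $U\supseteq K$.
\end{lemma}

\begin{proof}
Choose a compact open subgroup $U_0\supseteq K$ and put $U_n=\bigcap_{i=0}^ng^iU_0g^{-i}\supseteq K$. The set $U_{n+1}/U_{n+2}$ injects into $gU_ng^{-1}/gU_{n+1}g^{-1}$. So the indices $[U_n:U_{n+1}]$ do not increase, and they equal a constant $d$ from some $n$ on. Let $U=U_n$. Then $d^k$ paths of length $k$ start at the vertex $U$. The stabilizer $U_{n+k}$ of $(U,gU,\ldots,g^kU)$ has index $d^k$ in $U$, so $U$ is transitive on these paths.
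\end{proof}

We will use a form of the higher block recoding from symbolic dynamics; compare \cite{Wil}. Let $q\colon\Theta\to\Omega$ be a map of $G$-graphs with $\Omega$ locally finite. For $j\geq0$ define an additive endofunctor $F_j$ of $\cD[\Theta^*]$ by
\[F_j(A,x)=\bigoplus_\lambda(A,x),\]
where $\lambda$ runs through the paths of length $j$ in $\Omega$ that end at $q(x)$. The entry of $F_j(\alpha\varphi)$ from $\lambda$ to $\lambda'$ is $\alpha(\varphi|_L)$, where
\begin{equation}\label{eq:L}
L=\{h\in G\mid\lambda'\text{ is a final segment of the path }h\lambda\text{ followed by }q(\alpha)\}.
\end{equation}
Functoriality follows from the uniqueness of decompositions by support, and $F_0$ is the identity. Deleting the first edge of $\lambda$ gives a natural map $b\colon F_{j+1}X\to F_jX$. For $(X,f)\in\cN(\Theta)$, formula \eqref{eq:L} with $\lambda'$ of length $j+1$ turns $f$ into a natural map $a\colon F_jX\to F_{j+1}X$. By construction,
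\begin{equation}\label{eq:ab}
ba=F_jf\qquad\text{and}\qquad ab=F_{j+1}f.
\end{equation}
Recall that $[1-ba]=[1-ab]$ in $K_1$ of any additive category, provided $1-ba$ is invertible.

\begin{proposition}\label{prop:compact}
Every $G$-graph $\Gamma$ of finite type with compact stabilizers is good.
\end{proposition}

\begin{proof}
Let $I_0$ and $I_1$ be the unions of the intervals $[k^2,(k+1)^2]$ over the even and the odd $k$ respectively. For $I\subseteq\N$, let $\cD_I\subseteq\cD$ consist of the families whose $t_s$ stay within bounded distance of $I$. Morphisms have bounded width over $\N$, so these subcategories define Karoubi filtrations, and
\[\cD_{I_1}[\Pi\Gamma]/\cD_{I_0\cap I_1}[\Pi\Gamma]\simeq\cD[\Pi\Gamma]/\cD_{I_0}[\Pi\Gamma].\]
By the resulting Mayer-Vietoris square \cite{CP}, it suffices to show that $\bK\cD_I[\Pi\Gamma]$ is good for $I=I_0$, $I_1$ and $I_0\cap I_1$. In each case the lengths of the gaps of $I$ tend to infinity. For the rest of the proof we use $\cD_I$ in place of $\cD$.

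If $U$ is a compact open subgroup, then $\bK\cD_I[G/U]$ is good by Lemma~\ref{lem:good} with $Q=(U)$. Indeed, we may give all members of $(A,x)$ a fixed representative of the coset $x$ as new coordinate. So Proposition~\ref{prop:nil} applies with $\Gamma_0$ the vertex set. The turn graph $\Delta$ is locally finite, with finitely many orbits and compact stabilizers. The category $\cN(\Delta)$ is the union of the exact categories $\cN^N$ defined by $f^N=0$. It therefore suffices to fix $N$ and show that the restriction of $\theta$ to $\cN^N$ is a finite sum of maps that factor through good functors. By \eqref{eq:pairing} we may calculate in $K_1(\Fun(\cN^N,\cD_I[\Delta^*]))$.

\smallskip\noindent\emph{Step 1: factorization over cycles.}
Let $\Delta_j$ be the $G$-graph whose vertices and edges are the paths of length $j$ and $j+1$ in $\Delta$; an edge runs from its initial to its final segment. Apply $F_j$ for $q=\id_\Delta$. By \eqref{eq:ab}, $[1-f]=[1-F_jf]$. Place the summand with index $\lambda$ at the vertex $\lambda$, and use the untruncated paths in \eqref{eq:L} as labels. This lifts $(F_jX,F_jf)$ naturally to an object $(X_j,f_j)$ of $\cN(\Delta_j)$, along the map $\Delta_j\to\Delta$ that remembers the end of a path. The components of $f_j^N$ are restrictions of components of $f^N$, so $f_j^N=0$.

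Split $f_j$ according to the finitely many orbits of edges of $\Delta_j$. For a word $w$ in these orbits, let $f_w$ be the corresponding product. It is the part of $f_j^{|w|}$ labeled by paths of type $w$, so it vanishes for $|w|\geq N$. The unique factorization of words into Lyndon words, used as in the proof of Amitsur's formula in \cite{RS}, gives
\[1-f_j=\prod_w(1-f_w),\]
where $w$ runs through the Lyndon words of length less than $N$ in increasing order. Unless $w$ is a cycle, that is, a based closed path in $G\backslash\Delta_j$, the factor $1-f_w$ is elementary for the decomposition of $X_j$ by vertex orbits. Its class is then zero.

For a cycle $w$, let $\Theta_w$ be the $G$-graph whose vertex set is the orbit at which $w$ is based and whose edges are the paths of type $w$. The part of $X_j$ over this orbit, together with $f_w$, is an object of $\cN(\Theta_w)$. Thus $[1-f]$ is a finite sum of classes $[1-f_w]$, pushed forward along $\Theta_w^*\to\Delta^*$.

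\smallskip\noindent\emph{Step 2: for large even $j$, each $\Theta_w$ with $|w|<N$ maps to a tidy graph.}
Call $w$ bad if $\Theta_w$ has no $G$-map to a tidy graph. Deleting the first and the last edge defines $G$-maps $\Delta_{2m+2}\to\Delta_{2m}$, and these take bad cycles to bad cycles. Each $G\backslash\Delta_{2m}$ has finitely many cycles of length less than $N$. So if the assertion fails, there is a compatible sequence of bad cycles $w_m$ in $G\backslash\Delta_{2m}$, all of the same length $p$.

Choose compatible lifts $\sigma_m$ of their base vertices. These are the central segments of a bi-infinite path $c$ in $\Delta$, whose pointwise stabilizer is $G_c=\bigcap_mG_{\sigma_m}$. The sets
\[R_m=\{g\in G\mid\text{there is a path of type }w_m\text{ from }\sigma_m\text{ to }g\sigma_m\}\]
are non-empty, compact and decreasing. Every element of their intersection shifts $c$ by $p$ steps. Fix one such element $g$. It normalizes $G_c$, and $\bigcap_mR_m\subseteq gG_c$. By Lemma~\ref{lem:tidy} there is a compact open subgroup $U\supseteq G_c$ with $\Omega(U,g)$ tidy. By compactness, $G_{\sigma_m}\subseteq U$ and $R_m\subseteq gU$ for large $m$. Then $h\sigma_m\mapsto hU$ defines a $G$-map $\Theta_{w_m}\to\Omega(U,g)$, a contradiction.

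\smallskip\noindent\emph{Step 3: gaining foliated control.}
It remains to consider a $G$-map $q\colon\Theta\to\Omega=\Omega(U,g)$ with $\Omega$ tidy, and to factor $\theta\colon\Sigma\bK\cN(\Theta)\to\bK\cD_I[\Theta^*]$ through a good functor. Put $U_\infty=\bigcap_{i\in\Z}g^iUg^{-i}$, and let $V$ be the closure of $U_\infty\langle g\rangle$. A cyclic subgroup of a locally compact group is either relatively compact or infinite and discrete. Hence $V\in\Cvcy$.

Choose a function $n\colon\N\to\{2,4,6,\ldots\}$ that tends to infinity, changes its value only at midpoints of gaps of $I$, and has the following property. For each vertex $y$ of $\Omega$ and all large $t$, the group $W_t$ fixes every path of length at most $n(t)$ that ends at $y$. As $\Omega$ is countable and locally finite, any sufficiently slowly growing function has this property.

We now repeat the construction of $F_j$ with the variable length $n(t)$. For $A=(B_s,z_s,t_s)_{s\in S}$ let $F_n(A,x)=(A^\sharp,x)$. Here $A^\sharp$ has one copy of $(B_s,z_s,t_s)$ for each pair $(s,\lambda)$, where $\lambda$ is a path of length $n(t_s)$ ending at $q(x)$. For a morphism $\alpha\varphi$, let the entry from $(s,\lambda)$ to $(s',\lambda')$ be the part of $\varphi_{s's}$ supported in the set \eqref{eq:L}, and keep the label $\alpha$.

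This is defined by (H2), because for all but finitely many non-zero entries the following hold:
\begin{itemize}
\item $n(t_s)=n(t_{s'})$, since both families stay near $I$ and $|t_s-t_{s'}|$ is bounded;
\item each $h\in\supp\varphi_{s's}$ carries $x$ to the source of $\alpha$;
\item $\supp B_s$ fixes $\lambda$, and $\supp B_{s'}$ fixes $\lambda'$ and $\alpha$.
\end{itemize}
Supports only decrease, so the new matrix is controlled. A relation between morphisms holds entrywise for large $t$, independently of the length used in \eqref{eq:L}. Hence $F_n$ is an additive functor, natural in $P$.

Allowing all lengths $j$ with $0<j<n(t_s)$ defines a functor $F'$ in the same way. The maps $a$ and $b$ for the various lengths assemble to natural maps
\[a\colon X\oplus F'X\to F'X\oplus F_nX,\qquad b\colon F'X\oplus F_nX\to X\oplus F'X.\]
As in \eqref{eq:ab}, $ba=f\oplus F'f$ and $ab=F'f\oplus F_nf$. Cancelling $[1-F'f]$, we get $[1-f]=[1-F_nf]$.

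Since $\Omega$ is tidy, each path $\lambda$ of length $2k$ has the form $z_\lambda(g^{-k}U,\ldots,g^kU)$ with $z_\lambda\in G$. Give the member $(s,\lambda)$ of $A^\sharp$ the additional coordinate $z_\lambda$. Let $\alpha$ have length $\ell$, and let $h$ lie in the support of the entry of $F_n(\alpha\varphi)$ from $(s,\lambda)$ to $(s',\lambda')$, where $n(t_s)=2k$. By \eqref{eq:L}, $hz_\lambda g^{i+\ell}U=z_{\lambda'}g^iU$ for $-k\leq i\leq k-\ell$. That is,
\[z_{\lambda'}^{-1}hz_\lambda\in\Big(\bigcap_{i=-k}^{k-\ell}g^iUg^{-i}\Big)g^{-\ell}.\]
As $t_s\to\infty$, these sets decrease to the compact subset $U_\infty g^{-\ell}$ of $V$. So $F_n$ lifts naturally to a functor $\cD_I(P)[\Theta^*]\to\cD_I(P\times(V))[\Theta^*]$. The map defined by $[1-F_nf]$ therefore factors through $\bK\cD_I(-\times(V))[\Theta^*]$, which is good by Lemma~\ref{lem:good}.
\end{proof}

\section{Almost solvable groups}

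We use Platonov's results that local ellipticity passes to closed subgroups, quotients and extensions, and that every td-group has a largest closed normal locally elliptic subgroup \cite[Section~4.D]{CH}. We also use an elementary fact:
\begin{itemize}
\item[($*$)] If a group has no non-trivial finite normal subgroup, then neither has any subgroup of finite index.
\end{itemize}
Indeed, finitely many torsion elements with finite conjugacy classes have finite normal closure, by Dicman's lemma.

Say that a closed normal subgroup $N$ of a td-group $H$ has \emph{length at most $k$} if there is a series $1=N_0\leq\dots\leq N_{2k+1}=N$ of closed normal subgroups of $H$ such that $N_i/N_{i-1}$ is locally elliptic for odd $i$ and nilpotent for even $i$. An almost solvable group has finite length. A compactly generated group has length $0$ if and only if it is compact.

\begin{lemma}\label{lem:radical}
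Let $H$ be compactly generated of length exactly $k+1$. Then $H$ has a largest closed normal subgroup $\rho(H)$ of length at most $k$. It is open, and $H/\rho(H)$ is an infinite, finitely generated, virtually nilpotent group without non-trivial finite normal subgroups.
\end{lemma}

\begin{proof}
We first show that if $N$ and $N'$ have length at most $k$, then so has $\overline{NN'}$. Put $M_i=\overline{N_iN'_i}$. For even $i$, the group $M_i/M_{i-1}$ is nilpotent by Fitting's theorem. Let $i$ be odd and let $U\leq H$ be a compact open subgroup. Then $N_iU/N_{i-1}$ is locally elliptic, and so is its open image in $H/M_{i-1}$. Hence the closure of the image of $N_i$ lies in the largest closed normal locally elliptic subgroup of $H/M_{i-1}$. The same holds for $N'_i$, so $M_i/M_{i-1}$ is locally elliptic.

Now take a series $(N_i)$ of length $k+1$ for $H$. The compactly generated group $H/N_{2k+1}$ is nilpotent-by-compact. It therefore has polynomial growth \cite{Gu} and, being totally disconnected, a compact open normal subgroup \cite{Lo}. The preimage $N\leq H$ of this subgroup is open of length at most $k$, and $H/N$ is finitely generated and virtually nilpotent. So there is a maximal normal subgroup of length at most $k$ containing $N$, and by the first paragraph it is the largest one. The remaining claims hold because a finite factor can be absorbed into the last factor of a series.
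\end{proof}

Define the \emph{rank} of such a group as $\rk H=(k+1,d)$, where $d$ is the Hirsch length of $H/\rho(H)$. Compact groups have rank $(0,0)$. Ranks are well-ordered lexicographically.

\begin{lemma}\label{lem:rank}
Let $H$ be a non-compact, compactly generated, almost solvable td-group, and let $H'$ be a compactly generated open subgroup. Then $\rk H'\leq\rk H$. If equality holds, then $H'$ has finite index image in $H/\rho(H)$, and $\rho(H')=H'\cap\rho(H)$.
\end{lemma}

\begin{proof}
Intersecting series with $H'$ shows that the length of $H'$ is at most that of $H$. If the lengths agree, it also shows that $H'\cap\rho(H)\leq\rho(H')$. Then $H'/\rho(H')$ is a quotient of a subgroup of $H/\rho(H)$, which gives the inequality. If the Hirsch lengths agree too, that subgroup has finite index and the kernel of the quotient map is finite. The kernel is trivial by ($*$).
\end{proof}

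The next construction is modeled on the homomorphism to $\Q^m\rtimes F_n$ in \cite{GMR}.

\begin{lemma}\label{lem:cocycle}
Let $\Gamma$ be a $G$-graph of finite type with $G\backslash\Gamma$ connected. Suppose that all vertex and edge stabilizers are almost solvable of the same rank, different from $(0,0)$. Then there is a cocycle $\omega$ on $\Pi\Gamma$, with values in a group $\Lambda$ such that $\Lambda\times\Z$ is an FJ-group, whose restriction to each vertex stabilizer $H$ vanishes on $\rho(H)$ and has infinite image.
\end{lemma}

\begin{proof}
By Bass-Serre theory, the groupoid $G\ltimes\Pi\Gamma$ is equivalent to the fundamental group of the quotient graph of groups. So it suffices to define a suitable homomorphism on this group. By Lemma~\ref{lem:rank}, dividing each vertex and edge group by its subgroup $\rho$ yields a finite graph of infinite, finitely generated, virtually nilpotent groups whose edge homomorphisms are inclusions of finite index.

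For such a group $S$, choose a torsion-free nilpotent normal subgroup $S'$ of finite index. Let $S''$ be the kernel of $S'\to H_1(S';\Q)$. Then $S'/S''\cong\Z^d$ with $d\geq1$. Let $\nu(S)$ be the preimage of the largest finite normal subgroup of $S/S''$. Shrinking $S'$ changes $S''$ only by finite index, so $\nu(S)$ is independent of $S'$. If $S_1\leq S$ has finite index, we may take $S'\leq S_1$, and ($*$) gives $\nu(S_1)=S_1\cap\nu(S)$. Dividing by the subgroups $\nu$, we therefore obtain a graph of $d$-dimensional crystallographic groups with inclusions of finite index.

The translation lattice of a crystallographic group consists of the elements with finite conjugacy class. So it meets a subgroup of finite index in the lattice of that subgroup. Push each vertex and edge group out along the inclusion of its lattice $\Z^d$ into $\Z^d\otimes\Q$. The edge homomorphisms remain injective, and they are now bijective on the normal subgroups $\Q^d$. Hence the fundamental group $\Lambda$ of the resulting graph of groups has a normal subgroup $\Q^d$. The quotient is the fundamental group of a finite graph of finite groups, and so is hyperbolic. By Theorem~\ref{thm:discrete}, $\Lambda\times\Z$ is an FJ-group. The crystallographic vertex groups embed in $\Lambda$, so the natural homomorphism to $\Lambda$ has the required properties.
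\end{proof}

\section{Proof of the main theorem}

\begin{theorem}\label{thm:graphs}
Every $G$-graph with locally almost solvable vertex stabilizers is good.
\end{theorem}

\begin{proof}
Say that a locally almost solvable group has \emph{local rank} at most $r$, or less than $r$, if this is true of the rank of each compactly generated open subgroup. We show by induction on $r$ that $G$-graphs whose vertex stabilizers have local rank at most $r$ are good. By Lemmas~\ref{lem:colimit} and~\ref{lem:rank}, this proves the theorem, and at each stage it is enough to consider graphs of finite type.

The case $r=(0,0)$ is Proposition~\ref{prop:compact}. Let $r>(0,0)$. By the induction hypothesis and Lemma~\ref{lem:colimit}, all $G$-graphs whose vertex stabilizers have local rank less than $r$ are good.

First consider graphs without edges. It suffices to treat $G/H$ with $H$ compactly generated of rank $r$. The groupoid $G\ltimes G/H$ is equivalent to $H$, so $H\to H/\rho(H)$ defines a cocycle with values in an FJ-group. By Lemma~\ref{lem:cover} we need only treat $G/H'$, where $H'$ is the preimage of a finite-by-cyclic subgroup $C$. Let $L$ be the preimage of the largest finite normal subgroup of $C$. As $H/\rho(H)$ is infinite, $L$ has local rank less than $r$ by Lemma~\ref{lem:rank}. If $H'=L$ we are done. Otherwise $H'=L\rtimes\langle g\rangle$ with $g$ of infinite order. The $G$-graph with vertex set $G/L$ and edges $(hL,hgL)$ is good by induction. It is a disjoint union of lines indexed by $G/H'$, so $G/H'$ is good by Lemma~\ref{lem:formal}(1). Hence all $G$-sets with stabilizers of local rank at most $r$ are good.

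Next let $\Gamma$ have finite type, with all vertex and edge stabilizers of rank exactly $r$. We may assume that $G\backslash\Gamma$ is connected. Let $\Gamma_0$ be the vertex set and $\Delta$ the turn graph. By the previous paragraph, Proposition~\ref{prop:nil} applies. So it suffices to factor $\bK\cD[\Delta^*]\to\bK\cD[\Pi\Delta]$ through a good functor. Pull the cocycle $\omega$ of Lemma~\ref{lem:cocycle} back to $\Pi\Delta$ and pair it with the signed length of paths. This gives a cocycle with values in the FJ-group $\Lambda\times\Z$. Let $Y=(\Lambda\times\Z)/C$ with $C$ finite-by-cyclic. The associated coverings of $\Delta^*$ and $\Pi\Delta$ are $\Delta_Y^*$ and $\Pi\Delta_Y$, for a covering graph $\Delta_Y$. There are two cases.
\begin{enumerate}
\item If $C\leq\Lambda$, then the projection $Y\to\Z$ defines a $G$-invariant function on the vertices of $\Delta_Y$ that increases by one along each edge. By Lemma~\ref{lem:formal}(3), $\bK\cD[\Delta_Y^*]$ is the K-theory of the vertex set, and so is good. Put $\mathcal{E}_Y=\Delta_Y^*$.
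\item If $C\not\leq\Lambda$, then $C\cap\Lambda$ is finite. A vertex stabilizer of $\Delta_Y$ is then an open subgroup of a vertex stabilizer $H$ of $\Gamma$ on which $\omega$ has finite image. Its image in $H/\rho(H)$ thus has infinite index, so its local rank is less than $r$ by Lemma~\ref{lem:rank}. By induction, $\bK\cD[\Pi\Delta_Y]$ is good. Put $\mathcal{E}_Y=\Pi\Delta_Y$.
\end{enumerate}
No orbit of the second kind maps to one of the first kind, so $Y\mapsto\mathcal{E}_Y$ is a functor. Lemma~\ref{lem:cover}, applied to $\Delta^*$, gives the desired factorization
\[\bK\cD[\Delta^*]\simeq\hocolim_Y\bK\cD[\Delta_Y^*]\longrightarrow\hocolim_Y\bK\cD[\mathcal{E}_Y]\longrightarrow\bK\cD[\Pi\Delta].\]

Finally let $\Gamma$ be any graph of finite type with stabilizers of rank at most $r$. Let $\Gamma_0$ consist of all vertices and of the edges whose stabilizers have rank $r$. The endpoints of these edges have stabilizers of rank $r$ as well. So $\Gamma_0$ is the disjoint union of a $G$-set and a graph of the kind just treated, and it is good. The remaining edges have stabilizers of local rank less than $r$, and these are the vertex stabilizers of the turn graph of $(\Gamma,\Gamma_0)$. The set of these edges and the turn graph are good by induction. Proposition~\ref{prop:nil} shows that $\Gamma$ is good.
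\end{proof}

\begin{proof}[Proof of the Main Theorem]
Since $\cB$ and $Z$ were arbitrary, we have to show in both cases that $\bK\cD$ is good. If $G$ is locally almost solvable, apply Theorem~\ref{thm:graphs} to a point.

Now let $G=\pi_1(\Gamma,\mathcal{G})$, and let $T$ be the Bass-Serre tree with a $G$-invariant orientation. Its vertex set $T_0$ is good by Lemma~\ref{lem:formal}(4). Its edge set and the turn graph of $(T,T_0)$ are good by Theorem~\ref{thm:graphs}, because their vertex stabilizers are conjugates of edge groups. By Proposition~\ref{prop:nil}, $\bK\cD[\Pi T]$ is good. As $T$ is a tree, the functor from $\Pi T$ to a point is an equivalence. Hence $\bK\cD$ is good by Lemma~\ref{lem:formal}(1).
\end{proof}

\end{document}
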